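# Anchored Rectangle Packings of Larger Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in the unit square, we seek interior-disjoint empty axis-aligned rectangles, one with a corner at each point, of large total area. Balas, Dumitrescu and Tóth proved that area $7/12-O(1/n)$ can always be covered, and that no constant above $2/3$ can be guaranteed. We raise the lower bound to $16/25-O(1/n)$ and compute such a packing in $O(n\log n)$ time.

For monotone point sets, and for point sets that lie in one half of the square, we prove the bound $2/3-O(1/n)$. The constant $2/3$ is optimal for both classes. Whether it holds for all point sets remains open.

## 1 Introduction

Let $P=\{p_1,\dots,p_n\}\subset U=[0,1]^2$. A rectangle is *empty* if its interior contains no point of $P$. An *anchored rectangle packing* for $P$ consists of $n$ interior-disjoint empty axis-aligned rectangles in $U$, possibly degenerate, such that $p_i$ is a corner of the $i$th one. Let $A(P)$ be the largest area of such a packing, and let $A(n)=\inf_{|P|=n}A(P)$.

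Balas, Dumitrescu and Tóth [3] proved that
$$\tfrac{7}{12}-O(1/n)\le A(n)\le \tfrac23,$$
and asked whether $2/3$ is the right constant. Their upper bound [3, Proposition 1] comes from the points $(2^{-i},2^{-i})$, $i=1,\dots,n$. To our knowledge, neither constant has been improved since.

| Point sets | Lower bound in [3] | Lower bound here | Upper bound [3] |
|---|---|---|---|
| arbitrary | $7/12=0.583\ldots$ | $16/25=0.64$ | $2/3$ |
| in one half of $U$ | $7/12$ | $2/3$ | $2/3$ |
| monotone | $7/12$ | $2/3$ | $2/3$ |

*Table 1: Guaranteed area, up to $O(1/n)$ terms.*

**Contributions.** Table 1 compares the old and new bounds.

(i) Every set of $n$ points admits an anchored rectangle packing of area at least $\frac{16}{25}\cdot\frac{n-2}{n+1}$, which can be computed in $O(n\log n)$ time (Section 3). This narrows the gap between the two constants from $1/12$ to $2/75$, but does not close it.

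(ii) If $P$ lies in $[0,\frac12]\times[0,1]$, or if $P$ is monotone, then $A(P)\ge \frac23-O(1/n)$ (Section 4). The upper bound construction belongs to both classes, so it is asymptotically extremal in each of them.

As in [3], we cut $U$ into horizontal strips and give up a narrow band. The argument in [3] then packs groups of two points independently. Here a point may extend its rectangle through the strips of other points. We balance the resulting gains and losses with a random packing that covers every remaining strip well in expectation. The distribution is built by induction, and the induction hypothesis records how much help the points already treated can give to the next one.

**Motivation and related work.** The problem descends from a question of Freedman [9]: if $(0,0)\in P$ and each point must be the *lower-left* corner of its rectangle, can area $1/2$ always be covered? Dumitrescu and Tóth [7] obtained the first constant bound, $0.091$. It was raised to $0.1039$ by Hoeksma and Maat [8], and to $0.39$ by Damerius, Kaaser, Kling and Schneider [6]. Bian [4] studied that question for special configurations, including increasing and decreasing ones.

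On the algorithmic side, an optimal packing can be computed efficiently when all points lie on the boundary of $U$ [5]. The problem is NP-hard for corner-anchored squares [1] and for rectangles anchored at their centers [2].

**Notation.** A point set is *monotone* if it can be ordered so that both coordinates are weakly monotone. All decimals in the proofs are exact. We use independent auxiliary randomness freely, so an event can be split in any proportion, or enlarged to any greater probability.

## 2 Strips and Random Plans

We first remove the $y$-coordinates from the problem. Let $x_1,\dots,x_n\in[0,1]$, thought of as the abscissae of the points from top to bottom. A *plan* assigns to each $i$ a closed interval $J_i\subseteq[0,1]$ with endpoint $x_i$, and an index $1\le t_i\le i$. We say that $x_i$ *takes* $J_i$, and that $J_i$ occupies the *levels* $t_i,\dots,i$. Two conditions are required:

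- intervals that occupy a common level have disjoint interiors;
- if $J_i$ occupies level $j$, then $x_j$ is not in the interior of $J_i$.

The *loss* on a level is $1$ minus the total length of the intervals that occupy it. The point $x_i$ *goes left* if $J_i=[0,x_i]$, and *goes right* if $J_i=[x_i,1]$. A random plan is *$\lambda$-good* if the expected loss is at most $\lambda$ on every level other than the last one, level $n$.

**Lemma 1.** *Let $x_1,\dots,x_n$ be the abscissae of $P$ from top to bottom. Suppose that $(x_1,\dots,x_k)$ and $(x_n,\dots,x_{k+1})$ have $\lambda$-good plans for every $k$. Then $A(P)\ge(1-\lambda)\frac{n-2}{n+1}$.*

*Proof.* Let $y_1\ge\dots\ge y_n$ be the ordinates, and set $y_0=1$ and $y_{n+1}=0$. Strip $i$ is $[0,1]\times[y_i,y_{i-1}]$, and its height is denoted $h_i$, for $1\le i\le n+1$. Put $h_0=h_{n+2}=0$. By averaging, some $k\in\{0,\dots,n\}$ satisfies $h_k+h_{k+1}+h_{k+2}\le 3/(n+1)$.

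Given a plan for $(x_1,\dots,x_k)$, assign to $p_i$ the rectangle $J_i\times[y_i,y_{t_i-1}]$. The two conditions make these rectangles interior-disjoint and empty. The uncovered area in strip $j\le k$ is $h_j$ times the loss on level $j$.

Treat the remaining points in the same way, upside down. Every strip other than $k,k+1,k+2$ is then covered in expected proportion at least $1-\lambda$. Some outcome has area at least the expectation. ∎

Plans are built from the bottom up. Given a plan for $(x_2,\dots,x_n)$, with levels numbered $2,\dots,n$, we *raise* some intervals from level 2 to level 1 and choose $J_1$. This does not change the loss on any other level. No interval is raised unless we say so.

A random plan *offers $(D,\mu)$ in an interval $K$* if there is an event $E$ of probability $\mu$ with the following property. On $E$, some intervals that occupy the top level and lie in $K$ are designated as *offered*, and their expected total length is at least $D$. The length is counted as zero outside $E$. Enlarging $E$ turns an offer $(D,\mu)$ into an offer $(D,\mu')$ for any $\mu'\in[\mu,1]$.

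## 3 Lower Bound for Arbitrary Point Sets

A point at $1/2$ can cover only half of its strip, so it needs intervals raised from below. A point that supplies such an interval may have to take its shorter side, and may then need help in turn. The next lemma gives two forms of help that can be sustained together. Its proof is in Appendix A.

**Lemma 2.** *Let $n\ge1$ and $x_1,\dots,x_n\in[0,1]$.*

**(A)** *There is a $0.36$-good plan in which $x_1$ always goes left or right, each with probability at least $0.36$. Moreover, $x_1$ goes left with probability at least $1/2$ if $n=1$ or $x_2>x_1$, and it goes right with probability at least $1/2$ if $n=1$ or $x_2<x_1$.*

**(B)** *If $x_1\le w\le 0.4$, there is a $0.36$-good plan that offers $(w/4,\,1/2)$ in $[0,w]$.*

**Theorem 1.** *Every set of $n$ points in $[0,1]^2$ admits an anchored rectangle packing of area at least $\frac{16}{25}\cdot\frac{n-2}{n+1}$. Such a packing can be computed deterministically in $O(n\log n)$ time.*

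*Proof.* The area bound follows from Lemmas 1 and 2(A). For the running time, sort the points, find the index $k$ of Lemma 1, and treat each of the two parts as follows.

The case that applies at a step in the proof of Lemma 2 depends only on $w$ and at most three consecutive abscissae. Each case invokes the lemma at most once. Thus one scan from the top lists all $O(n)$ steps.

The plan is generated by executing these steps from the bottom up. Each step has $O(1)$ outcomes. If the part already built comes from (A), the step needs to know only the side taken by its first point. If it comes from (B), the step needs to know only whether the event of the offer occurs.

An offer keeps its event as it is passed upward, and its intervals end at a level known from the scan. The one exception is Case 1.2, where a coin decides between two final levels. We toss that coin when the event is created, and carry the result along. Hence the final area of an offered rectangle is known when it is first offered. Every other interval raised in a step is either chosen in that step or is the first interval of a plan from (A).

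The outcomes are therefore the paths in a graph with $O(n)$ layers of bounded size, and the area is a sum of edge weights. A heaviest path can be found in $O(n)$ time, and its weight is at least the expected area. ∎

Since $A(P)\le1$, the algorithm has approximation ratio $16/25-O(1/n)$.

## 4 Tight Bounds for Two Classes of Point Sets

Both results rest on the following step, which loses exactly as much as the constant $2/3$ allows.

**Lemma 3.** *Let $x=x_1\le 1/2$ and $x\le w\le 1$, and put $s=\frac{w-x}{3(1-x)}$. Suppose that a random plan for $(x_2,\dots,x_n)$ offers $(x/3,\mu)$ in $[0,x]$, where $1/3\le\mu\le1-s$. Then it extends to a plan that has expected loss at most $1/3$ on level 1 and offers $(w/3,\mu+s)$ in $[0,w]$.*

*Proof.* Let $E$ be the event of the offer, and raise the offered intervals. Put $v=\frac{1-2x}{3(1-x)}\in[0,\frac13]$. The point $x_1$ takes $[x,w]$ on a part of $E$ of probability $v$. It goes left on an event of probability $s$ disjoint from $E$, and goes right otherwise.

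Offer the raised intervals, together with $J_1$ on the first two events. Their expected length is at least
$$\frac x3+v(w-x)+sx=\frac w3 .$$
The expected length covered on level 1 is at least $(1-v-s)(1-x)+\frac w3=\frac23$. ∎

**Lemma 4.** *Let $x_1,\dots,x_n\in[0,\frac12]$.*

(a) *For some fixed $z\in[x_1,\frac12]$, there is a $\frac13$-good plan in which $[z,1]$ is always one of the intervals on level 1.*

(b) *If $x_1\le w\le\frac12$, there is a $\frac13$-good plan that offers $(\frac w3,\frac23(1+w))$ in $[0,w]$.*

*Proof.* We use induction on $n$, and write $x=x_1$. For $n=1$, let $x_1$ go right in (a). In (b), let it take and offer each of $[0,x]$ and $[x,w]$ with probability $1/3$.

**Case 1: $x_2\le x$.** By induction, a plan for $(x_2,\dots,x_n)$ offers $(\frac x3,\frac23(1+x))$ in $[0,x]$. For (a), raise the offered intervals and let $x_1$ always go right. The expected loss is at most $2x/3\le1/3$. Part (b) follows from Lemma 3, since $s\le\frac23(w-x)$.

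**Case 2: $x_2>x$.** By induction, some interval $[z,1]$ with $x<z\le\frac12$ always occupies level 2. The *default move* raises it, and lets $x_1$ take the longer of $[0,x]$ and $[x,z]$. Its loss is $\min\{x,z-x\}\le\min\{x,\frac14\}$. This proves (a).

For (b), suppose first that $z\ge w$. Always raise $[z,1]$. Let $x_1$ take each of $[0,x]$, $[x,w]$ and $[x,z]$ with probability $1/3$, and offer the first two. The expected loss is $z-(w+z-x)/3\le1/3$.

Suppose now that $z<w$. With probability $t$, let $x_1$ take and offer $[x,w]$, and raise nothing. Otherwise make the default move, and offer $J_1$ on a part of this event of probability $\sigma$. This gives the offer $(t(w-x)+\sigma x,\ t+\sigma)$ in $[0,w]$. Choose
$$(t,\sigma)=\begin{cases}(0,\ \frac23) & \text{if } x\ge w/2,\\ (\frac13-x,\ \frac13+w-x) & \text{if } w/3<x<w/2,\\ (\frac13,\ \frac13) & \text{if } x\le w/3.\end{cases}$$
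In each row, $t(w-x)+\sigma x\ge w/3$ and $t+\sigma\le\frac23+\frac w3$. The expected loss is at most $1/4$ in the first row, and at most $x+t(1-w)\le1/3$ in the other two. ∎

**Lemma 5.** *If $1\ge x_1\ge\dots\ge x_n=0$, there is a random plan with expected loss at most $1/3$ on every level, including the last.*

*Proof.* Call such a plan *full*. We first show that, whenever $x_1\le w\le1-x_1$, some full plan offers
$$\Big(\frac w3,\ \frac{1+w-x_1}{3(1-x_1)}\Big)\quad\text{in }[0,w].\tag{1}$$
The probability in (1) is at most $2/3$.

For $n=1$, take and offer $[0,w]$ with probability $1/3$, and go right otherwise. For $n\ge2$, apply (1) to $(x_2,\dots,x_n)$ with $x_1$ in place of $w$. Since $x_2\le x_1$, we have $\frac{1+x_1-x_2}{1-x_2}\le\frac1{1-x_1}$. So Lemma 3 applies with $\mu=\frac1{3(1-x_1)}$, and gives (1).

Next we show by induction that, for any value of $x_1$, there is a full plan in which $x_1$ goes left with probability at least $1/3$. For $n=1$, go left with probability $1/3$ and right otherwise. For $n\ge2$, write $a=x_1$ and $b=x_2$.

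If $a+b\ge1$, choose an event of probability $1/3$ on which $x_2$ goes left. On this event, raise $J_2$ and let $x_1$ go right. Otherwise let $x_1$ go left. The expected loss is $(2-a-b)/3\le1/3$.

If $a+b<1$, then by (1) a full plan for $(x_2,\dots,x_n)$ offers $(a/3,2/3)$ in $[0,a]$. On the event of the offer, raise the offered intervals and let $x_1$ go right. Otherwise let $x_1$ go left. The expected loss is at most $(1+a)/3-a/3=1/3$. ∎

**Theorem 2.** *Let $P\subset U$ have $n\ge4$ points.*

(i) *If $P\subset[0,\frac12]\times[0,1]$, then $A(P)\ge\frac23\cdot\frac{n-2}{n+1}$.*

(ii) *If $P$ is monotone, then $A(P)\ge\frac23-\frac4{n-3}$.*

*In neither statement can $2/3$ be replaced by a larger constant.*

*Proof.* Part (i) follows from Lemmas 1 and 4(a).

For (ii), reflect and label the points so that both coordinates of $p_i=(x_i,y_i)$ are nondecreasing in $i$. By averaging, some $i$ satisfies
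$$(x_{i+3}-x_i)+(y_{i+3}-y_i)\le \frac6{n-3}.$$
The four rectangles
$$[0,x_i]\times[0,y_i],\quad [0,x_{i+1}]\times[y_{i+1},1],\quad [x_{i+2},1]\times[0,y_{i+2}],\quad [x_{i+3},1]\times[y_{i+3},1]$$
are interior-disjoint. They cover everything outside the bands $x_i\le x\le x_{i+3}$ and $y_i\le y\le y_{i+3}$, so their total area is at least $1-6/(n-3)$.

The second and third rectangles are empty, and we assign them to $p_{i+1}$ and $p_{i+2}$. The first contains $p_1,\dots,p_i$ and the fourth contains $p_{i+3},\dots,p_n$. Map each of these two, if nondegenerate, onto $U$ so that $p_i$, respectively $p_{i+3}$, becomes the origin. Lemma 5 and the construction in the proof of Lemma 1 then cover at least $2/3$ of each.

Finally, the set $\{(2^{-i},2^{-i}):1\le i\le n\}$ belongs to both classes and has $A(P)\le2/3$ [3, Proposition 1]. ∎

## 5 Conclusion

The following questions remain open.

1. Does $A(n)$ tend to $2/3$? By Theorem 2 and symmetry, large point sets that refute this cannot be monotone, and must have points on both sides of each midline of $U$.
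2. Which induction hypothesis should replace Lemma 2? Changing $0.36$ to a smaller $\lambda$ is not enough. For the abscissae $\frac12,\frac14,\frac12$, the construction in Case 2(i) of Appendix A requires $\lambda\ge5/14$.
3. How far can the $O(1/n)$ terms in Theorem 2 be reduced?

## Appendix A: Proof of Lemma 2

Here *good* means $0.36$-good. We use induction on $n$. For $n=1$, let $x_1$ go left or right with probability $1/2$ each in (A). In (B), let it take and offer each of $[0,x_1]$ and $[x_1,w]$ with probability $1/4$.

Let $n\ge2$, and assume both statements, and hence their mirror images, for shorter sequences. We prove (A) first and then (B).

### A.1 Part (A)

Write $a=x_1$, $b=x_2$ and, if $n\ge3$, $c=x_3$. By reflection, assume $b\le a$. Put $m=\min\{a,\frac12\}$.

In each case we construct a good plan for $(x_2,\dots,x_n)$ and two disjoint events $L$ and $R$. On $L$ we raise to level 1 some intervals contained in $[0,a]$, and on $R$ some intervals contained in $[a,1]$. Let $D$ be their expected total length. The event $R$ is empty except in Case 2(iii), where it has probability $0.36$.

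It suffices to find $r\in[0.5,\,0.64]$ such that
$$\Pr(L)\le r\qquad\text{and}\qquad D\ge N(r):=0.14+(r-0.5)(2a-1).\tag{2}$$
Indeed, choose an event of probability $r$ that contains $L$ and avoids $R$. Let $x_1$ go right on this event and left otherwise. The expected loss on level 1 is $ra+(1-r)(1-a)-D\le0.36$, and the probabilities are as required.

Since $N(0.5)=0.14$ and $N(0.64)=0.28a$, it also suffices that
$$\Pr(L)\le0.5\qquad\text{and}\qquad D\ge0.28m.\tag{3}$$

If $n=2$, let $x_2$ take the longer of $[0,b]$ and $[b,a]$, and raise it with probability $0.64$. Then $D\ge0.32a\ge N(0.64)$.

If $b\ge7m/9$, apply (A) to $(x_2,\dots,x_n)$, and raise $[0,b]$ on an event of probability $0.36$. Then (3) holds.

From now on, $n\ge3$ and $b<7m/9<0.39$.

**Case 1: $c\le b$.** Apply (B) to $(x_3,\dots,x_n)$ with $w=b$. Let $E$ be the event of the offer, and raise the offered intervals to level 2. The point $x_2$ takes $[b,a]$ on a part of $E$ of probability $v$. It goes left on an event $S$ of probability $s$ disjoint from $E$, and goes right otherwise. The expected loss on level 2 is at most
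$$\ell=0.75b+v(1-a)+s(1-2b).$$

Except in Case 1.2, let $L=E\cup S$. Raise to level 1 the offered intervals, together with $J_2$ on the events of probability $v$ and $s$. Then
$$\Pr(L)=0.5+s,\qquad D\ge0.25b+v(a-b)+sb.$$

*Case 1.1: $b\le m/2$.* Take $v=0.31$ and $s=0$. Then $\ell\le0.31+0.065m<0.36$ and $D\ge0.31a-0.06b\ge0.28m$. So (3) holds.

*Case 1.2: $b\ge0.35$.* Take $v=0$ and $s=0.3$, so that $\ell=0.3+0.15b<0.36$. An independent coin selects a part $E'$ of $E$ of probability $0.2$. Let $L=E'\cup S$. Raise the offered intervals on $E'$, and $J_2$ on $S$. Then $\Pr(L)=0.5$ and $D\ge0.1b+0.3b\ge0.14$. So (3) holds.

*Case 1.3: $b<0.35$ and $a\ge0.6$.* Take $v=0.24$ and $s=0$. Then $\ell\le0.2625+0.096<0.36$ and $D\ge0.24a>0.14$. So (3) holds.

*Case 1.4: $m/2<b<0.35$ and $a<0.6$.* Take $s=0.14$ and $v=(0.22-0.47b)/(1-a)$, so that $\ell=0.36$. We have $v>0$. Also $v\le0.44$ if $a\le0.5$, and $v<0.1025/0.4$ otherwise, so $v\le\Pr(E)$.

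We verify (2) with $r=0.64$. Expansion gives
$$100(1-a)(D-0.28a)\ \ge\ f:=47b^2+(17-86a)b+28a^2-6a .$$
If $a\le0.4$, then $f$ increases in $b$ for $b\ge a/2$, and hence $f\ge a(2.5-3.25a)\ge0$.

If $0.4\le a\le0.6$, the discriminant of $f$ as a polynomial in $b$ is $2132a^2-1796a+289$. It is convex in $a$, with values $-88.28$ and $-21.08$ at the two endpoints. Hence $f>0$.

**Case 2: $c>b$.** Suppose first that $b\ge0.28$. By (A) for $(x_2,\dots,x_n)$, the point $x_2$ goes left with probability at least $0.5$. Raising $[0,b]$ with probability $0.5$ gives (3).

Now let $b<0.28$. We construct a good plan for $(x_3,\dots,x_n)$, and an event $E$ of probability $0.36$ on which the loss on level 2 is at most $b$ and one interval is raised to level 1.

(i) *$c\le a$.* Apply (A) to $(x_3,\dots,x_n)$, and choose $E$ so that $x_3$ goes right on it. On $E$, raise $[c,1]$ to level 2, let $x_2$ take the longer of $[0,b]$ and $[b,c]$, and raise $J_2$ to level 1. Include $E$ in $L$.

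(ii) *$c>a$ and $1-c<\min\{b,\frac14\}$.* Take any good plan for $(x_4,\dots,x_n)$, empty if $n=3$, and any event $E$ of probability $0.36$. Let $x_3$ take $[b,c]$ on $E$ and go left otherwise. The expected loss on level 3 is $1-c+0.36b<0.36$. On $E$, raise $[b,c]$ to level 2, let $x_2$ go left, and raise $J_2$ to level 1. Include $E$ in $L$.

(iii) *$c>a$ and $1-c\ge\min\{b,\frac14\}$.* Choose the plan and $E$ as in (i). On $E$, raise $[c,1]$ to levels 2 and 1, and let $x_2$ take $[b,c]$. Put $R=E$.

Next choose an event of probability $q$ disjoint from $E$, and include it in $L$. On this event $x_2$ takes the longer of $[0,b]$ and $[b,a]$, and we raise $J_2$ to level 1. Its length is $u=\max\{b,a-b\}$. In all remaining outcomes $x_2$ goes right. Then $\Pr(L)\le q+0.36$, and the expected loss on level 2 is at most
$$\ell=b+q\min\{1-a,\ 1-2b\}.$$
Unless we are in (iii) with $b>\frac14$, we have
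$$D\ge qu+0.36b.\tag{4}$$

*Case 2.1: $b\le3m/7$.* Take $q=0.28$. Then $\ell\le3m/7+0.28(1-m)<0.36$, and (4) gives $D\ge0.28a=N(0.64)$.

*Case 2.2: $3m/7<b\le\frac14$.* Take $q=0.22$. Then $\ell\le0.22+0.56b\le0.36$, and (4) gives
$$D\ge0.22a+0.14b\ge0.22a+0.06m.$$
If $a\le0.5$, the last expression equals $N(0.64)$. Otherwise it is at least $0.16a+0.06=N(0.58)$.

*Case 2.3: $\frac14<b<0.28$.* Take $q=(0.36-b)/(1-2b)$. Then $0.18<q<0.22$ and $\ell\le0.36$.

In (iii), we use $qb\ge0.05$. This is equivalent to $b^2-0.46b+0.05\le0$, which holds at $b=0.25$ and $b=0.28$, and hence in between. Thus $D\ge qb+0.09\ge0.14$ and $\Pr(L)=q$, so (3) holds.

In (i) and (ii), take $r=q+0.36=(0.72-1.72b)/(1-2b)$. As a function of $a$, the expression $qu+0.36b-N(r)$ has slope $1-2r<0$ for $a<2b$, and slope $0.28-q>0$ for $a>2b$. Its minimum, at $a=2b$, is
$$r(1-3b)+2b-0.64=\frac{1.16b^2-0.6b+0.08}{1-2b}.$$
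The numerator has negative discriminant, so (2) holds. This proves (A).

### A.2 Part (B)

Write $x=x_1$ and $z=x_2$, and recall that $x\le w\le0.4$.

**Case 3: $z\le x$.** If $x\ge0.7w$, the plan from (A) offers $(0.36x,\,0.36)$ in $[0,w]$, which suffices.

Otherwise, apply (B) to $(x_2,\dots,x_n)$ with $x$ in place of $w$, and let $E$ be the event of the offer. Raise the offered intervals and offer them again. On a part of $E$ of probability $1/4$, let $x_1$ take and offer $[x,w]$. In all other outcomes $x_1$ goes right. The expected offered length is at least $x/4+(w-x)/4=w/4$. The expected loss on level 1 is at most
$$0.75x+0.25(1-w)\le0.25+0.275w\le0.36 .$$

**Case 4: $z>x$.** If $x\ge w/2$, the plan from (A) offers $(x/2,\,1/2)$ in $[0,w]$, which suffices. So assume $x<w/2\le0.2$.

We choose disjoint events $F$ and $G$, each of probability $1/4$. The point $x_1$ takes $[0,x]$ on $F$, takes $[x,w]$ on $G$, and goes right otherwise. Offering $J_1$ on $F\cup G$ gives the required offer.

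The expected length of $J_1$ is $w/4+(1-x)/2>1/2$. It therefore suffices to raise to level 1 intervals of expected total length at least $0.14$, using intervals contained in $[x,1]$ on $F$, and in $[w,1]$ on $G$. Use the first of the following subcases that applies.

*Case 4.1: $z\le w$.* Apply (A) to $(x_2,\dots,x_n)$, and choose $F$ so that $x_2$ goes right on it. Raising $[z,1]$ on $F$ contributes at least $0.6/4=0.15$.

*Case 4.2: $w<z\le0.6$.* Apply (A) to $(x_2,\dots,x_n)$. Choose $F\cup G$ to contain an event of probability $0.36$ on which $x_2$ goes right. Raising $[z,1]$ on that event contributes at least $0.36\cdot0.4=0.144$.

*Case 4.3: $z>0.6$, $n\ge3$ and $x_3\ge z$.* By the mirror image of (B), a good plan for $(x_3,\dots,x_n)$ offers $((1-z)/4,\,1/2)$ in $[z,1]$. Split the event of this offer into $F$ and $G$, and raise the offered intervals to levels 2 and 1. On $F$, let $x_2$ take $[x,z]$, and raise this interval as well. Otherwise $x_2$ goes left.

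The expected loss on level 2 is at most $0.75(1-z)+0.25x<0.35$. The intervals raised to level 1 contribute at least $(1-x)/4>0.2$.

*Case 4.4: $0.6<z\le0.72$.* Now $n=2$ or $x_3<z$. By (A) for $(x_2,\dots,x_n)$, we can choose $F$ and $G$ so that $x_2$ goes right on both. Raising $[z,1]$ on them contributes at least $0.28/2=0.14$.

*Case 4.5: $z>0.72$.* Take any good plan for $(x_3,\dots,x_n)$, empty if $n=2$. Let $x_2$ take $[x,z]$ on $F$, take $[w,z]$ on a part of $G$ of probability $0.04$, and go left otherwise. The expected loss on level 2 is
$$1-z+0.25x+0.04w<0.346 .$$
Raising $J_2$ on the first two events contributes
$$0.25(z-x)+0.04(z-w)>0.13+0.0128>0.14 .$$
This proves (B), and with it Lemma 2. ∎
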